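\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rib}{rib}

\title{Equivalence classes of separated skew diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009, McNamara and van Willigenburg conjectured that all equalities between skew Schur functions of connected diagrams arise by rotating the factors of a composition. We prove this for separated diagrams, a class in which the subdiagonal entries of the Jacobi--Trudi matrix occur nowhere else in the matrix. The class contains all ribbons and, for each number of rows, all connected diagrams outside finitely many hyperplanes. It allows any number of blocks of any thickness, and its equivalence classes can be arbitrarily large. We also attach to every connected diagram, separated or not, a ribbon whose equivalence class is determined by the skew Schur function.
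\end{abstract}
\maketitle

\section{Introduction and main results}

The Littlewood--Richardson coefficients $c^\lambda_{\mu\nu}$ are multiplicities in tensor products of $GL_n$-modules and intersection numbers on Grassmannians. They also appear in the expansion
\[
s_{\lambda/\mu}=\sum_\nu c^\lambda_{\mu\nu}s_\nu ,
\]
so one equality of skew Schur functions yields a whole family of equalities among them.

\begin{definition}[\cite{BTvW,MvW,RSvW}]
For skew diagrams $D$ and $E$, write $D\sim E$ if $s_D=s_E$. The equivalence class of $D$ is denoted by $[D]$.
\end{definition}

The rotation $D^*$ of $D$ by $180$ degrees always lies in $[D]$. Billera, Thomas and van Willigenburg \cite{BTvW} showed that the class of a ribbon is obtained by rotating the factors of its irreducible factorization. Reiner, Shaw and van Willigenburg \cite{RSvW} reduced the general problem to connected diagrams and constructed further equivalences. McNamara and van Willigenburg \cite{MvW} unified these constructions in a composition $\circ_W$ and proposed the following answer.

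\begin{conjecture}[{\cite[Conjecture 5.7]{MvW}}]\label{conj}
Connected diagrams $D$ and $E$ are equivalent exactly when
\[
D=(\cdots(E_1\circ_{W_2}E_2)\cdots)\circ_{W_r}E_r ,
\]
with $(E_i,W_i)$ satisfying Hypotheses I--IV of \cite{MvW}, and $E$ results from rotating some of the factors $E_i$ together with their $W_i$. Moreover $|[D]|=2^\kappa$, where $\kappa$ is the number of factors with $E_i\ne E_i^*$ in an irreducible factorization.
\end{conjecture}

Sufficiency was proved under an extra hypothesis in \cite{MvW} and in general by Olson-Harris \cite{OH}; see also Yeats \cite{Y}. Necessity is the hard direction. Jin and Li \cite{JL} established it for diagrams with exactly one maximal $2\times m$ or $m\times2$ block, where classes have at most four elements, and they raised the problem of allowing more blocks.

We prove necessity with no bound on the number or the thickness of the blocks, under the following condition.

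\begin{definition}\label{def:sep}
Let $D$ be a connected diagram, and let $\ell_1+1,\dots,\ell_m+1$ be the numbers of columns shared by its pairs of consecutive rows. We call $D$ \emph{separated} if no $\ell_i$ is equal to
\begin{enumerate}
\item $c-k+1$, where $c$ is the number of columns shared by some $k\ge3$ consecutive rows, or
\item the sum of the lengths of $j+1$ distinct rows minus the sum of $j$ terms of the list $\ell_1,\dots,\ell_m$, for some $j\ge0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:main}
Let $D$ be separated. Then either $[D]=\{D,D^*\}$, or
\[
D=S\circ_W T\qquad\text{and}\qquad [D]=\{S'\circ_W T' : S'\sim S,\ T'\in\{T,T^*\}\},
\]
where $S\ne S^*$ is a ribbon, $T\neq T^*$, and $W$ is a single row, possibly empty.

In the second case, let $S=S_1\circ\cdots\circ S_k$ be the irreducible factorization of $S$. Then $[D]$ consists of the $2^\kappa$ diagrams obtained by rotating some of $S_1,\dots,S_k,T$, where $\kappa$ of these factors differ from their rotations.
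\end{theorem}

Thus all equivalences of a separated diagram have the form predicted by Conjecture~\ref{conj}, and the predicted count holds for the displayed factorization. No assumption is made on the second diagram of the equivalence.

\begin{corollary}\label{C:main}
The conclusion of Theorem~\ref{T:main} holds
\begin{enumerate}
\item for every connected diagram with no $3\times2$ block in which each row is at least as long as each overlap of consecutive rows;
\item for every connected diagram with a given number of rows whose row lengths and overlaps avoid a certain finite set of hyperplanes.
\end{enumerate}
\end{corollary}

Part (1) covers the $m$-regular thickened ribbons of \cite{JL}, with any number of blocks, provided that their rows have at least $m$ boxes. The diagrams in part (2) include ones with large classes.

\begin{example}
Let $T=(14,12,10)/(6,5)$, which contains a $3\times4$ block, and let $W$ be one box. For any ribbon $S$, the rows of $S\circ_WT$ have at least $7$ boxes, each $\ell_i$ lies in $\{1,4,5\}$, and the only nonnegative number in Definition~\ref{def:sep}(1) is $2$. So $S\circ_WT$ is separated, and its class has at least $2\,|[S]|$ elements.
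\end{example}

We do not prove Conjecture~\ref{conj} for non-separated diagrams. These include the staircases of \cite{RSvW} and some of the diagrams treated in \cite{JL}. For arbitrary diagrams we obtain the following necessary condition.

\begin{theorem}\label{T:rib}
To each connected diagram $D$ with at least two rows one can attach an explicit ribbon $\rib(D)$, equal to $D$ when $D$ is a ribbon, such that $D\sim E$ implies $\rib(D)\sim\rib(E)$.
\end{theorem}

The proof of Theorem~\ref{T:main} starts by differentiating the Jacobi--Trudi determinant, which turns $D\sim E$ into a multiplicative relation among four power series. The quadratic part of this relation forces the antisymmetric part of $D$ to be periodic. This step descends from the Euclidean algorithm used in \cite[Section 5]{BTvW} and \cite{JL}. To control the symmetric part we generate new relations by a transformation modelled on Dyson's transform in additive number theory \cite{Dy}.

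Sections~\ref{S:2} and \ref{S:3} encode diagrams and their compositions by arcs. Section~\ref{S:4} contains two periodicity lemmas. The antisymmetric and symmetric parts are treated in Sections~\ref{S:5} and \ref{S:6}. The two theorems are proved in Sections~\ref{S:7} and \ref{S:8}, and Section~\ref{S:9} has final remarks.

\section{Background and preliminaries}\label{S:2}

We follow \cite{St} for symmetric functions. Intervals are intervals of integers. A function on an interval is \emph{$t$-periodic} if its values at $J$ and $J+t$ agree whenever both lie in the interval.

\subsection{Arcs}
Number the rows of a connected diagram $D$ by $0,\dots,m$ from the bottom. Let row $i$ occupy the columns $\mu_i+1,\dots,\lambda_i$, with $\mu_0=0$. Put $a_i=\mu_i+i$ and $b_{i+1}=\lambda_i+i$. Then $n=b_{m+1}$ is the number of diagonals, and the Jacobi--Trudi identity reads
\begin{equation}\label{E:JT}
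s_D=\det(h_{b_{j+1}-a_i})_{i,j=0}^m .
\end{equation}
The \emph{arcs} of $D$ are the intervals $[a_i,b_i]$ for $1\le i\le m$. They lie in the open interval $(0,n)$, and the $i$th arc has \emph{length} $b_i-a_i=\ell_i$. No arc contains another. Conversely, any family of intervals in $(0,n)$, none containing another, comes from a unique connected diagram with $n$ diagonals.

Let $\LL$ be the set of arc lengths. Put $D_\ell(I)=1$ if $[I-\ell,I]$ is an arc of $D$, and $D_\ell(I)=0$ otherwise. Rotation is given by $D^*_\ell(I)=D_\ell(n+\ell-I)$.

\begin{lemma}\label{L:sep}
If $D$ is separated, then $b_j-a_i\notin\LL$ for $i\ne j$. In particular, no arc has its right end in $\LL$. Every $E\sim D$ is separated, with the same $m$, $n$ and $\LL$.
\end{lemma}

\begin{proof}
For $j>i$, the number $b_j-a_i$ has the form (2) of Definition~\ref{def:sep}. For $j<i$, it is negative or has the form (1), for the rows $j-1,\dots,i$. By \cite[Corollary 8.11]{RSvW}, equivalent diagrams have, for each $k\geq1$, the same multiset of numbers of columns shared by $k$ consecutive rows. This gives the last assertion.
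\end{proof}

\subsection{A relation among four series}
Take indeterminates $w_\ell$ for $\ell\in\LL$ and $x_0,\dots,x_n$. We compute in $\mathbb{Q}(w)[[x]][z]/(z^{n+1})$ and put $H=\sum_kx_kz^k$. For a family of functions $\phi=(\phi_\ell)$, let $G_\phi$ be the linear operator
\[
G_\phi z^I=\sum_\ell w_\ell\,\phi_\ell(I)\,z^{I-\ell}.
\]
Series also act as multiplication operators. Define
\[
L_D=(1+G_DH)^{-1}1,\qquad F_D=[z^n]\,HL_D .
\]
With $x_k=0$ for $k<0$, this means
\begin{equation}\label{E:paths}
F_D=\sum_{s\ge0}\ \sum_{1\le i_1,\dots,i_s\le m}(-1)^s\,w_{\ell_{i_1}}\cdots w_{\ell_{i_s}}\;x_{b_{i_1}}x_{b_{i_2}-a_{i_1}}\cdots x_{n-a_{i_s}},
\end{equation}
where the term for $s=0$ is $x_n$.

\begin{lemma}\label{L:four}
If $D$ is separated and $E\sim D$, then $F_D=F_E$ and
\begin{equation}\label{E:four}
L_DL_{D^*}=L_EL_{E^*}.
\end{equation}
\end{lemma}

\begin{proof}
The determinants \eqref{E:JT} for $D$ and $E$ have the same order, so they stay equal when $h_0$ is regarded as an indeterminate. The variable $h_n$ occurs only in a corner of the matrix, with cofactor $(-1)^m\Delta$, where $\Delta=\det(h_{b_j-a_i})_{i,j=1}^m$. Hence $(-1)^ms_D/\Delta$ is the same for $D$ and $E$.

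Substitute $h_k=x_k+1/w_k$ for $k\in\LL$, and $h_k=x_k$ otherwise. By Lemma~\ref{L:sep}, the terms $1/w_k$ occur exactly on the diagonal of the matrix of $\Delta$. The expansion of the Schur complement $(-1)^ms_D/\Delta$ is therefore \eqref{E:paths}, and $F_D=F_E$. Cutting a term of \eqref{E:paths} at a factor $x_k$ gives $\partial F_D/\partial x_k=[z^{n-k}]L_DL_{D^*}$ for $0\le k\le n$. This proves \eqref{E:four}.
\end{proof}

A \emph{pattern of type $(n,\ell)$} is a function $\phi:\Z\to\{0,\pm1\}$, supported in $[0,n+\ell]$, with $\phi(n+\ell-I)=-\phi(I)$. Write
\[
\langle\phi,\psi\rangle(I,J,K)=\phi(I)\bigl(\psi(J)+\psi(K)\bigr)+\phi(J)\bigl(\psi(I)+\psi(K)\bigr)+\phi(K)\bigl(\psi(I)+\psi(J)\bigr).
\]

\begin{lemma}\label{L:coef}
Let $t\ge0$. Let $\phi$ be a pattern of type $(n,d)$ supported in $(d,n)$, and $\psi$ a pattern of type $(n-t,\ell)$ supported in $(\ell-t,n)$. Put $\hat\phi z^I=\phi(I)z^{I-d}$ and $\hat\psi z^I=\psi(I)z^{I+t-\ell}$. Let $I,J,K\ge0$ have sum $n-t+d+\ell$. If one of them exceeds $n$, then $\langle\phi,\psi\rangle(I,J,K)=0$. Otherwise the coefficient of $x_Ix_Jz^{n-K}$ in
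\[
\hat\phi(H\hat\psi H)+\hat\psi(H\hat\phi H)-(\hat\phi H)(\hat\psi H)
\]
is $-\langle\phi,\psi\rangle(I,J,K)$, divided by $2$ if $I=J$.
\end{lemma}

\begin{proof}
The first claim follows from the conditions on the supports. For the second, the first summand contributes $\psi(I)\phi(I+J+t-\ell)=-\psi(I)\phi(K)$. The second contributes $\phi(I)\psi(I+J-d)=-\phi(I)\psi(K)$, and the third contributes $-\phi(I)\psi(J)$. Add the terms with $I$ and $J$ interchanged.
\end{proof}

\section{A composition of diagrams}\label{S:3}

Fix $0\le e<Q$. Let $S$ be a ribbon with $k$ boxes, so that its arcs are single points. Let $T$ be a connected diagram with $Q+e$ diagonals, all of whose arcs lie in $(e,Q)$. Let $W$ be a row of $e$ boxes. Then $S\circ_WT$ is the diagram with $n=kQ+e$ diagonals whose arcs are
\begin{itemize}
\item the translates of the arcs of $T$ by $0,Q,\dots,(k-1)Q$;
\item the intervals $[jQ,jQ+e]$, where $[j,j]$ is an arc of $S$.
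\end{itemize}
This is the composition of \cite{MvW} in the case $T=W\rightarrow O\rightarrow W$. Indeed, the two copies of $W$ are the first and the last $e$ diagonals of $T$, each of which has one box, and so Hypotheses I--IV hold. Hypothesis V of \cite{MvW} places no condition on this case.

We call $D=S\circ_WT$ a \emph{factorization of type $(Q,e)$}. It is \emph{proper} if $S\ne S^*$ and $T\ne T^*$. Note that $D^*=S^*\circ_WT^*$. An arc $[u,u+e]$ with $u\in Q\Z$ is a \emph{$Q$-joint}.

\begin{lemma}\label{L:fact}
Suppose that $n\equiv e\pmod Q$ and that $D$ has a $Q$-joint. Then $D$ has a factorization of type $(Q,e)$ if and only if, after the $Q$-joints are deleted, every $D_\ell$ is $Q$-periodic on $[0,n+\ell]$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, take an arc that is not a $Q$-joint. Each translate of it by a multiple of $Q$ that meets $[0,n]$ is again an arc. So no translate contains $0$ or $n$, and none lies inside a joint. Hence the arc lies in an interval $(jQ+e,(j+1)Q)$.
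\end{proof}

\begin{lemma}\label{L:suff}
If $S\sim S'$, then $S\circ_WT\sim S'\circ_WT\sim S'\circ_WT^*$. Conversely, if $S\circ_WT$ is separated and equivalent to $S'\circ_WT$, then $S\sim S'$.
\end{lemma}

\begin{proof}
The first statement is a case of \cite[Theorem 3.31]{MvW}. For the second, take \eqref{E:paths} and set $w_\ell=1$, $x_{jQ+e}=h_j$ for $j\ge1$, and all other $x_k=0$. Only sequences of joints survive, and they give the $h$-expansion of $\pm s_S$. Now apply Lemma~\ref{L:four}.
\end{proof}

\section{Two periodicity lemmas}\label{S:4}

\begin{lemma}\label{L:sign}
Let $f:\Z\to\{0,\pm1\}$ be $q$-periodic, with $f(c-x)=-f(x)$ for some fixed $c$. Suppose that $f(x+t)=f(x)$ for all $x\in\supp f$ outside one residue class modulo $q$. Then $f$ is $t$-periodic.
\end{lemma}

\begin{proof}
One of the subsets $f^{-1}(1)$ and $f^{-1}(-1)$ of $\Z/q\Z$ avoids the exceptional class, so it is invariant under translation by $t$. The other subset is its reflection.
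\end{proof}

\begin{lemma}\label{L:euclid}
Let $\phi$ and $\psi$ be nonzero patterns of types $(n,d)$ and $(n,e)$. Assume that $\phi(d)=0$, that $\supp\psi\subseteq(e,n)$, and that $\min\supp\phi<\min\supp\psi$. Assume also:
\begin{equation}\label{E:rule}
\begin{gathered}
\text{if } I,J,K\ge0,\quad I+J+K=n+d+e\quad\text{and}\quad\psi(J)\phi(K)\ne0,\\
\text{then } \phi(I)=-\phi(K)\ \text{ or }\ \psi(I)\ne0 .
\end{gathered}
\end{equation}
Put $Y=\{J-e:J\in\supp\psi\}$ and $r=\gcd Y$. Then $n\equiv e\pmod r$, and there is a nonzero $r$-periodic function $f$ such that
\[
f(d)=f(e)=0,\qquad f(d+e-x)=-f(x),\qquad \phi=f\ \text{ on }[0,n+d]\setminus(e+r\Z).
\]
\end{lemma}

\begin{proof}
The set $Y$ is invariant under $t\mapsto n-e-t$, so $r$ divides $n-e$. For $\phi(K)\neq0$ and $t\in Y$, condition \eqref{E:rule} and antisymmetry give three rules.
\begin{enumerate}
\item[(a)] If $K'=t+d+e-K\ge0$, then $\phi(K')=-\phi(K)$ or $K'-e\in Y$.
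\item[(b)] If $K\ge t$, then $\phi(K-t)=\phi(K)$ or $K-t-e\in Y$.
\item[(c)] If $K+t\le n+d$, then $\phi(K+t)=\phi(K)$ or $K+t-d\in Y$.
\end{enumerate}
Let $q=\min Y$, and let $f$ be the $q$-periodic function that agrees with $\phi$ on $[0,q)$. By (b), we have $f(K)=\phi(K)$ whenever $\phi(K)\ne0$ and $K<q+e$. Hence $f\neq0$. By (c), we have $\phi(K)=f(K)$ whenever $f(K)\ne0$ and $0\le K<q+d$. Hence $f(d)=0$. Rule (a), with $t=q$ and $d<K<q+d$, now gives $f(d+e-x)=-f(x)$ for all $x$. In particular $f(e)=0$.

Suppose that some $t\in Y$ is not a period of $f$, and take the least such $t$. If $f(K)\ne0$, then $K-d$ is not a period of $f$, since $f(d)=0$. Rule (c) with step $q$ therefore gives $\phi(K)=f(K)$ for all $K\in\supp f\cap[0,t+d)$. If in addition $K>t+d-q$, the number $K'$ in (a) lies in $(e,q+e)$. So $f(K')=-f(K)$, which says that $f(K-t)=f(K)$. These $K$ cover all residues modulo $q$ but one, and Lemma~\ref{L:sign} gives a contradiction.

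Thus $f$ is $r$-periodic. By (c), $\phi=f$ on $\supp f\cap[0,n+d]$. By (b), $\phi=f$ on $\supp\phi\setminus(e+r\Z)$.
\end{proof}

\section{The antisymmetric part}\label{S:5}

Throughout Sections~\ref{S:5} and \ref{S:6}, the diagram $D$ is separated, $E\sim D$, and $E\notin\{D,D^*\}$. Our goal is the following.

\begin{theorem}\label{T:struct}
There is a proper factorization $D=S\circ_WT$ such that $E$ or $E^*$ has the form $S'\circ_WT$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item We split the arcs that lie in exactly one of $D$ and $D^*$ into two kinds. One kind consists of joints, and the other produces a periodic function (this section).
\item We use that function to show that all arcs other than joints are periodic (Proposition~\ref{P:period}).
\item We show that the remaining joints fit a common period (Subsection~\ref{SS:joints}).
\end{itemize}

\subsection{Three kinds of arcs}
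The part of \eqref{E:four} that is linear in $x$ says that $D_\ell+D_\ell^*=E_\ell+E_\ell^*$. Hence
\[
\alpha_\ell=D_\ell-E_\ell=E^*_\ell-D^*_\ell,\qquad \beta_\ell=D_\ell-E^*_\ell=E_\ell-D^*_\ell
\]
are patterns of type $(n,\ell)$. Neither of the families $\alpha$ and $\beta$ is zero.

An arc of one of $D,D^*,E,E^*$ is of exactly one of three kinds. An \emph{$\alpha$-arc} lies in $D$ and $E^*$ only, or in $D^*$ and $E$ only. A \emph{$\beta$-arc} lies in $D$ and $E$ only, or in $D^*$ and $E^*$ only. A \emph{common arc} lies in all four diagrams. Two arcs of different kinds always lie in one diagram together. Therefore
\begin{equation}\label{E:nest}
\text{an arc never contains an arc of another kind.}
\end{equation}
In particular, arcs of different kinds have different right ends.

The quadratic part of the logarithm of \eqref{E:four} is
\[
G_\alpha(HG_\beta H)+G_\beta(HG_\alpha H)-(G_\alpha H)(G_\beta H)=0.
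\]
Taking the coefficient of $w_dw_\ell$ and using Lemma~\ref{L:coef}, we get
\begin{equation}\label{E:quad}
\langle\alpha_d,\beta_\ell\rangle(I,J,K)+\langle\alpha_\ell,\beta_d\rangle(I,J,K)=0\qquad(I,J,K\ge0,\ I+J+K=n+d+\ell).
\end{equation}

Replacing $E$ by $E^*$ interchanges $\alpha$ and $\beta$. So we may assume that the least right end of an $\alpha$- or $\beta$-arc belongs to an $\alpha$-arc, of length $d_0$ say. Choose $e$ with $\beta_e\ne0$, taking $e=d_0$ if possible. Then \eqref{E:quad} gives $\langle\alpha_{d_0},\beta_e\rangle=0$. The supports of $\alpha_{d_0}$ and $\beta_e$ are disjoint, so \eqref{E:rule} holds and Lemma~\ref{L:euclid} applies. We fix the notation
\[
N=n-e,\qquad Y=\{J-e:J\in\supp\beta_e\},\qquad q=\min Y,\qquad r=\gcd Y.
\]
We have $Y=N-Y$, and $N/2\notin Y$ by antisymmetry. Hence $N\ge2q+r$.

\subsection{Probes}
\begin{definition}
A \emph{probe} is a triple $(f,d,p)$, where $p$ divides $r$ and $f$ is a nonzero $p$-periodic function with
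\[
f(d)=f(e)=0\qquad\text{and}\qquad\alpha_d=f\ \text{ on }[0,n+d]\setminus(e+p\Z),
\]
and where no such function exists for a proper divisor of $p$.
\end{definition}

We have just seen that a probe of length $d_0$ exists. For any probe, $p$ is the least period of $f$, we have $f(d+e-x)=-f(x)$, and $f$ vanishes on $[0,d]$. Call $[K-d,K]$ an \emph{$f$-arc} if $f(K)\ne0$. An $f$-arc that meets $[0,n]$ is an $\alpha$-arc. Each interval $(jp,(j+1)p)$ contains $f$-arcs of both signs, and each of the four diagrams contains all $\alpha$-arcs of one sign. Together with rotation, this gives:
\begin{equation}\label{E:short}
\text{an arc with left end in $p\Z$, or right end in $e+p\Z$, has length less than $p$.}
\end{equation}
In particular $e<p$, and an arc with both of these properties is a $p$-joint.

Given a length $\ell$, call an integer \emph{pure} if it is congruent to neither $e$ nor $\ell$ modulo $p$. If $\ell\not\equiv e\pmod p$, then $e-\ell$ is not a period of $f$. By Lemma~\ref{L:sign} there are then residues $I,K$ modulo $p$ with
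\begin{equation}\label{E:IK}
I+K\equiv d+\ell,\qquad f(K)\ne0,\qquad I\text{ pure},\qquad f(I)+f(K)\ne0 .
\end{equation}

\begin{lemma}\label{L:test}
Let $(f,d,p)$ be a probe, and let $n'\ge2p$ with $n'\equiv e\pmod p$. Let $\psi$ be a pattern of type $(n',\ell)$ with $\psi(e)=0$, and let $\psi^\circ$ be its restriction to the pure integers. Assume the following.
\begin{enumerate}
\item If $\psi(J)\ne0$, then $[J-\ell,J]$ neither contains nor lies in an $f$-arc.
\item We have $\langle f,\psi\rangle(I,J,K)=0$ whenever $I,J,K\ge0$ have sum $n'+d+\ell$, $\psi^\circ(J)f(K)\ne0$, and either $I=e$ or $I\not\equiv e\pmod p$.
\end{enumerate}
If $\psi^\circ\neq0$, then $\min\supp\psi^\circ$ is less than the least $K_0\ge0$ with $f(K_0)\neq0$. Moreover, $\psi$ is a nonzero constant on the intersection of $[0,n'+\ell]$ with some pure residue class modulo $p$.
\end{lemma}

\begin{proof}
By (1), $f$ and $\psi$ have disjoint supports. Let $I,J,K\ge0$ have sum $n'+d+\ell$, with $\psi^\circ(J)f(K)\ne0$. If $I\equiv\ell$, then $f(J)=-f(K)\ne0$, which is impossible. If $I\equiv e$, then (2) for the triple $(e,J,K+I-e)$ gives $\psi(J)f(K)=0$, which is also impossible. So $I$ is pure, and (2) gives
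\begin{equation}\label{E:alt}
f(I)=-f(K)\qquad\text{or}\qquad\psi^\circ(I)=-\psi^\circ(J).
\end{equation}
If $f(I)\ne0$, then $I\le n'+d$. Otherwise $n'+d-I=J+K-\ell$ would be negative, and it would be the right end of an $f$-arc inside $[J-\ell,J]$. Let $\bar f$ be the restriction of $f$ to $[0,n'+d]$. By \eqref{E:alt}, condition \eqref{E:rule} holds both for $(\bar f,\psi^\circ)$ and for $(\psi^\circ,\bar f)$.

Suppose that $K_0<\min\supp\psi^\circ$. By (1), $\supp\psi^\circ\subseteq(\ell,n')$, so Lemma~\ref{L:euclid} applies to $(\bar f,\psi^\circ)$. It yields $r'\le n'/2$ and a nonzero $r'$-periodic function $f'$ that agrees with $\bar f$ on $[0,n'+d]\setminus(\ell+r'\Z)$. For $x\in\supp f'\cap[0,r')$ we get $f'(x+p)=f'(x)$, unless $x+p\equiv\ell\pmod{r'}$. By Lemma~\ref{L:sign}, $p'=\gcd(p,r')$ is a period of $f'$. Since $e\equiv n'\equiv\ell\pmod{p'}$, we have $f'(e)=0$ and $f=f'$ outside $e+p'\Z$. The minimality of $p$ forces $p'=p$. But then $\supp\psi^\circ\subseteq\ell+p\Z$, a contradiction.

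So $\min\supp\psi^\circ<K_0$, and Lemma~\ref{L:euclid} applies to $(\psi^\circ,\bar f)$. The resulting period divides $p$, because $K_0$ and $K_0+p$ both lie in $\supp\bar f$. This proves the last assertion.
\end{proof}

\subsection{Main result of Section \ref{S:5}}
\begin{proposition}\label{P:anti}
Every $\beta$-arc has length $e$. If $d\ne e$ and $\alpha_d\ne0$, then there is a probe $(f,d,p)$, and $\alpha_d=f$ on all of $[0,n+d]$.
\end{proposition}

\begin{proof}
Take a probe $(f,d,p)$ with $d=d_0$, and fix $\ell$. Since $\alpha_d(e)=0$ by Lemma~\ref{L:sep}, we have $\alpha_d=f$ on $[0,p)$. So $K_0$ is smaller than the right end of every $\beta$-arc. By the choice of $e$, the pattern $\beta_d$ is supported in $Y+e$. Hence the second term of \eqref{E:quad} vanishes on the triples in Lemma~\ref{L:test}(2), taken with $n'=n$ and $\psi=\beta_\ell$. By that lemma, $\beta_\ell$ vanishes at all pure integers. If $\ell\equiv e\pmod p$ and $\beta_\ell\neq0$, then \eqref{E:short} gives $\ell=e$.

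Suppose that $\ell\not\equiv e\pmod p$. Choose residues as in \eqref{E:IK}, and put $c=f(I)+f(K)\ne0$. Let $y\in p\Z\cap(0,N)$, let $K$ run over its residue class in $[0,N-y)$, and put $I=N-y+d+\ell-K$. Then \eqref{E:quad} with $J=y+e$ reads
\[
c\,\beta_\ell(y+e)+\beta_d(y+e)\bigl(\alpha_\ell(K)+\alpha_\ell(I)\bigr)=0 .
\]
So $\beta_\ell(y+e)=0$ unless $d=e$ and $y\in Y$. In that case $\alpha_\ell(I)=-\alpha_\ell(K+y)$. Two $\beta$-arcs with the same right end have opposite signs, so the equation becomes
\[
\alpha_\ell(K)-\alpha_\ell(K+y)=c\,|\beta_\ell(y+e)|.
\]
The sum of the left side over $K$ is unchanged when $y$ is replaced by $N-y$. Hence
\[
(N-y)\,|\beta_\ell(y+e)|=y\,|\beta_\ell(N-y+e)| .
\]
As $y\ne N-y$, both sides vanish. Also $\beta_\ell(e)=0$ by Lemma~\ref{L:sep}. Thus $\beta_\ell$ vanishes on $e+p\Z$, and by antisymmetry on $\ell+p\Z$. So $\beta_\ell=0$.

Now let $d\ne e$ be any length with $\alpha_d\ne0$. Then $\beta_d=0$, so $\langle\alpha_d,\beta_e\rangle=0$ and \eqref{E:rule} holds. By \eqref{E:short} and antisymmetry, $\supp\alpha_d$ is not contained in $e+r\Z$. Rule (b) in the proof of Lemma~\ref{L:euclid} then produces an element of $\supp\alpha_d$ below $q$. So that lemma applies, and there is a probe $(f,d,p)$. Since $d,e<p$, the classes of $d$ and $e$ modulo $p$ differ. The pattern $\alpha_d$ vanishes on the first class, so by antisymmetry it vanishes on the second.
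\end{proof}

We now fix a list of probes $(f_d,d,p_d)$. If $\alpha_d\ne0$ for some $d\ne e$, we take one probe for each such $d$ (\emph{Case 1}). Otherwise we take a single probe, of length $e$ (\emph{Case 2}). From now on $p$ denotes the least common multiple of the $p_d$, and \emph{joint} means $p$-joint. Thus $e<p$ and $p\mid r$.

All $\beta$-arcs are joints. So $D$ and $E^*$ have the same set $B$ of arcs other than joints, and $D^*$ and $E$ share its rotation $B^*$. Put $\alpha^\circ_\ell=B_\ell-B^*_\ell$. The family $\alpha^\circ$ is nonzero. Each $\alpha^\circ_\ell$ is $p$-periodic on $[0,n+\ell]$, except possibly for $\ell=e$ in Case 1.

\section{The symmetric part}\label{S:6}

A \emph{period} is a positive multiple $t$ of $p$ such that every $B_\ell$ is $t$-periodic on $[0,n+\ell]$. Equivalently, $G_B$ commutes with $z^t$. In that case so does $G_{B^*}$.

\subsection{Systems of conditions}
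In this subsection we allow $H$ to have arbitrary coefficients in the maximal ideal $\mm$ of a complete local $\mathbb{Q}(w)$-algebra. Let $C$ be the span of $1,z^p,z^{2p},\dots,z^N$, which is a ring modulo $z^{n+1}$. For $g\in C$, put $\tilde g=(1+G_BH)^{-1}g$ and
\[
\lambda_{u,0}(g)=[z^u]g,\qquad\lambda_{u,1}(g)=[z^u]g+w_e\,[z^{u+e}]H\tilde g\qquad(u=p,2p,\dots,N).
\]
A \emph{system} is a set of pairs $(u,i)$. Its \emph{solutions} are the $g\in C$ killed by the corresponding forms $\lambda_{u,i}$. A solution is \emph{normalized} if its constant term is $1$. We call $u$ a \emph{hole} of the system if both $(u,0)$ and $(u,1)$ belong to it, and a \emph{star} if neither does.

Put $\chi(u)=1$ if $[u,u+e]$ is a joint of $D$, and $\chi(u)=0$ otherwise. Let $\Sigma_D$ consist of the pairs $(u,\chi(u))$, and define $\Sigma_{E^*}$ likewise. The solutions of $\Sigma_D$ are the multiples of a single normalized solution $g$, and $\tilde g=L_D$. The same holds for $E^*$. Using \eqref{E:four}, define
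\[
\rho=\frac{L_E}{L_D}=\frac{L_{D^*}}{L_{E^*}},\qquad \K=(1+G_{B^*}H)\,\rho\,(1+G_BH)^{-1},\qquad \M=\{g\in C:\K g\in C\}.
\]
The solutions of $\Sigma_D$ and $\Sigma_{E^*}$ lie in $\M$. If $t$ is a period, then $z^t\M\subseteq\M$.

Call a pair of systems $(\Gamma,A)$ \emph{valid} if $\Gamma\supseteq\Sigma_{E^*}$ and, for every $H$ for which $\Gamma$ has a normalized solution, that solution and all solutions of $A$ lie in $\M$. For example, $(\Sigma_{E^*},\Sigma_D)$ is valid.

\begin{lemma}\label{L:dyson}
Let $(\Gamma,A)$ be valid. Let $t$ be either $0$, or a period that is a star of $A$. Then the pair
\[
\Gamma^t=\Gamma\cup\{(u,i):u>0,\ (u+t,i)\in A\},\qquad A^t=\{(u,i)\in A:u<t\text{ or }(u-t,i)\in\Gamma\}
\]
is valid.
\end{lemma}

\begin{proof}
Let $g$ be a normalized solution of $\Gamma^t$, and $v$ a solution of $A^t$. Then $g\in\M$ and $g\equiv1\pmod\mm$. Adjoin $\varepsilon$ with $\varepsilon^2=0$. Replace $g$ by $g_\varepsilon=g+\varepsilon\sum_{u>0}c_uz^u$, and $H$ by $H+\varepsilon\sum_{u>0}c'_uz^{u+e}$. Modulo $\varepsilon\mm$, the values $\lambda_{u,0}(g)$ and $\lambda_{u,1}(g)$ change by $\varepsilon c_u$ and $\varepsilon(c_u+w_ec'_u)$. So these changes can be prescribed arbitrarily. We let $\lambda_{u,i}(g)$ change by $-\varepsilon\lambda_{u+t,i}(v)$ if $(u+t,i)\in A$, and by $0$ otherwise.

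If $(u,i)\in\Gamma$ and $(u+t,i)\in A$, then $(u+t,i)\in A^t$, so the change is $0$. Thus $g_\varepsilon$ solves $\Gamma$. Since $z^t$ commutes with $G_B$, we have $\lambda_{u+t,i}(z^tg_\varepsilon)=\lambda_{u,i}(g_\varepsilon)$ for $u>0$. Since $e<p$, we also have $\lambda_{u,i}(z^tg_\varepsilon)=0$ for $u<t$. Thus $z^tg_\varepsilon+\varepsilon v$ solves $A$.

By validity, $g_\varepsilon$ and $z^tg_\varepsilon+\varepsilon v$ lie in the module $\M$ of the deformed $H$. So does $z^tg_\varepsilon$, and hence so does $\varepsilon v$. This says that $v\in\M$ for the original $H$.
\end{proof}

Taking $t=0$ gives the valid \emph{initial pair} $(\Sigma_D\cup\Sigma_{E^*},\Sigma_D\cap\Sigma_{E^*})$. Its holes and its stars are the elements of $Y$. A pair is \emph{reachable} if it comes from the initial pair by repeated use of Lemma~\ref{L:dyson} with periods $t$, which we call the \emph{shifts}. A reachable pair satisfies $\Gamma\supseteq\Sigma_D\supseteq A$. Its holes are those of $\Gamma$, and its stars are those of $A$. Since the shifts are periods, induction gives:
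\begin{equation}\label{E:inv}
\text{if $u+e$ is the right end of an arc of $B$, then $u$ is neither a hole nor a star.}
\end{equation}

\subsection{The identity attached to a star}
\begin{lemma}\label{L:star}
Let $t$ be a star of a reachable pair, and put $n'=n-t$. Define $\psi_\ell(J)=B_\ell(J+t)-B_\ell(J)$ on $[0,n'+\ell]$, and $\psi_\ell=0$ elsewhere.
\begin{enumerate}
\item Each $\psi_\ell$ is a pattern of type $(n',\ell)$ with $\psi_\ell(e)=0$. If $\psi_\ell(J)\ne0$, then a common arc of length $\ell$ ends at $J$ or at $J+t$.
\item Let $d$ be the length of a probe in our list. Let $I,J,K\ge0$ have sum $n'+d+\ell$. If neither $I-e$ nor $J-e$ is a hole, and $K\not\equiv e\pmod p$, then
\[
\langle\alpha_d,\psi_\ell\rangle(I,J,K)+\langle\alpha_\ell,\psi_d\rangle(I,J,K)=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Keep $x_k$ as an indeterminate unless $k-e$ is a hole. The implicit function theorem determines the other $x_k$ so that $\Gamma$ has a normalized solution $g$. These $x_k$ are series of order at least $2$. Below, a subscript $1$ denotes the part that is linear in the indeterminates $x_k$.

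Let $v$ be the solution of $A$ with coefficient $1$ at $z^t$, and coefficient $0$ at $z^0$ and at the other stars. Put $\delta=v-z^tg\in\mm C$. Then $\delta_1$ is $w_e$ times an expression not involving the $w_\ell$.

Let $\Psi=G_Bz^t-z^tG_B$, so that $\Psi z^J=\sum_\ell w_\ell\psi_\ell(J)z^{J+t-\ell}$. Define $\Psi'$ in the same way from $B^*$. Both $g$ and $v$ lie in $\M$, so
\begin{equation}\label{E:exact}
\K v-z^t\K g=\Psi'(H\rho\tilde g)-\K\Psi(H\tilde g)+\K\delta\ \in\ C .
\end{equation}
The linear part says that $(\Psi'-\Psi)H_1\in C$. Now $\Psi-\Psi'$ is the commutator of $G_{\alpha^\circ}$ with $z^t$, and only $\alpha^\circ_e$ can contribute to it. This contribution kills $z^J$ for $J\equiv e\pmod p$, and sends any other $z^J$ to a multiple of a monomial outside $C$. Hence $\Psi'=\Psi$.

The equality $\Psi'=\Psi$ says that each $\psi_\ell$ is antisymmetric, and that the $\alpha$-arcs of $B$ do not contribute to it. Together with \eqref{E:inv} and Lemma~\ref{L:sep}, this proves (1).

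We have $\rho_1=G_\alpha H_1$, and $\K_1$ is the operator $\rho_1-G_{\alpha^\circ}H_1$. Moreover, $G_\alpha-G_{\alpha^\circ}$ takes its values in $C$. The quadratic part of \eqref{E:exact} therefore gives
\[
\Psi(H_1G_\alpha H_1)+G_\alpha(H_1\Psi H_1)-(G_\alpha H_1)(\Psi H_1)+\bigl(\delta_1G_{\alpha^\circ}H_1-G_{\alpha^\circ}(\delta_1H_1)\bigr)\in C .
\]
The last bracket vanishes in Case 2. In Case 1 it is a multiple of $w_e^2$, while $d\ne e$. So it does not affect the coefficient of $w_dw_\ell$, and (2) follows from Lemma~\ref{L:coef}.
\end{proof}

\begin{proposition}\label{P:period}
The number $r$ is a period. If $P$ is the least period, then $P\mid r$, and every star $t\le N-P$ of a reachable pair is a multiple of $P$.
\end{proposition}

\begin{proof}
We show that all $\psi_\ell$ vanish in the following two situations.
\begin{enumerate}
\item[(I)] The pair is the initial pair, and $t\in Y$.
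\item[(II)] The pair is reachable, $t\le N-P$ is a star, and $P$ is already known to be a period.
\end{enumerate}
This suffices. By (I), each $B_\ell$ is $q$-periodic. Every $t\in Y$ is at most $N-q$, so it is a period of the $q$-periodic extension of $B_\ell$. Hence $r$ is a period and $P\mid r$. In the same way, (II) gives $P\mid t$.

We treat the lengths $\ell$ of the listed probes first, using the probe with $d=\ell$. For the other lengths we may then use any listed probe, since $\psi_d=0$. In both cases Lemma~\ref{L:star}(2) reduces to $\langle\alpha_d,\psi_\ell\rangle=0$. Write $f=f_d$. Purity now refers to the modulus $p_d$. By Lemma~\ref{L:star} and \eqref{E:nest}, the pattern $\psi_\ell$ satisfies hypotheses (1) and (2) of Lemma~\ref{L:test}.

\emph{Pure integers.} Take $t=q$ in (I). Then $n'\ge q+r\ge2p_d$. If $\psi_\ell$ does not vanish on the pure integers, Lemma~\ref{L:test} gives $J\in[0,p_d)$ with $\psi_\ell(J)=\psi_\ell(J+q)\ne0$. Then $B_\ell(J+2q)-B_\ell(J)=\pm2$, which is impossible.

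For the remaining $t$, put $P'=q$ in (I) and $P'=P$ in (II). Then $B_\ell$ is $P'$-periodic on the pure integers, and $t\le N-P'$. If $P'=p_d$, there is nothing to prove. Otherwise $n'\ge P'\ge2p_d$. The sum of $\psi_\ell$ over the members of a pure residue class in $[0,P')$ is zero. So Lemma~\ref{L:test} again shows that $\psi_\ell$ vanishes on the pure integers.

This settles $\ell=e$, because $B_e$ vanishes on $e+p\Z$ and every other integer is pure for some listed probe. By \eqref{E:short}, it also settles the case $\ell\ne e$ with $\ell\equiv e\pmod{p_d}$.

\emph{The other integers.} Let $\ell\not\equiv e\pmod{p_d}$. By antisymmetry, it is enough to show that $\psi_\ell$ vanishes on $e+p_d\Z$. Put $\mu(j)=B_\ell(j+e)$ for $j\in p_d\Z\cap[0,N]$. By \eqref{E:short}, we must show that $\mu$ is $t$-periodic. Apply Lemma~\ref{L:star}(2) with $J=j+e$ and with $I,K$ as in \eqref{E:IK}, taking $0\le K<p_d$. Since $\psi_\ell(I)=\psi_\ell(K)=0$, we obtain
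\begin{equation}\label{E:mu}
\mu(j+t)=\mu(j)\qquad\text{if $j$ is not a hole and $j+t<N$.}
\end{equation}

In (II), the function $\mu$ is $P$-periodic, and its support contains no hole by \eqref{E:inv}. By \eqref{E:mu}, its support modulo $P$ is invariant under translation by $t$, as required.

In (I), the support of $\mu$ avoids $Y=N-Y$. So it is closed under adding elements of $Y$, as long as the sum is at most $N$. Also $\mu(j)=\mu(j+N-q)$ for $0\le j<q$. Regard $M=\supp\mu\cap[0,q)$ as a subset of $\Z/q\Z$. Adding multiples of $q$ moves any $j\in\supp\mu$ into $[N-q,N)$, and hence $j-N\in M$ modulo $q$. Applied to $j+t$ with $j\in M$ and $t\in Y$, this shows that $M$ is invariant under translation by $t-N$. These numbers form the set $-Y$, so $M$ is invariant under translation by $r$. It follows that $\supp\mu=(M+q\Z)\cap[0,N]$, and $\mu$ is $r$-periodic.
\end{proof}

\subsection{Proof of Theorem \ref{T:struct}}\label{SS:joints}
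The constructions above apply equally to $(D^*,E^*)$ in place of $(D,E)$, with the same $Y$, $p$ and $P$. Let $P\mid Q\mid r$. Call $Q$ \emph{closed} if, for both choices, every star $t\le N-Q$ of a pair that is reachable by shifts in $Q\Z$ lies in $Q\Z$. By Proposition~\ref{P:period}, $P$ is closed. Let $Q$ be the largest closed number.

Consider a pair that is reachable by shifts in $Q\Z$ and has all its holes and stars in $Q\Z$. Let $t$ be one of its stars, and let $u\in p\Z\setminus Q\Z$ be positive. If $u+t\le N$ and $\chi(u+t)\ne\chi(u)$, then $u+t$ is a star of $A^t$. Since $Q$ is closed,
\begin{equation}\label{E:chi}
\chi(u+t)=\chi(u)\qquad\text{whenever }u+t<N-Q .
\end{equation}

Apply this to the initial pair, with $t=y\in Y$. Its analogue for $D^*$ gives $\chi(u+y)=\chi(u)$ when $Q<u<N-y$. The two ranges cover all $u\in(0,N-y)$ outside $Q\Z$, unless $N-y<2Q$. The exception forces $N-y=q=Q$, and then $r=q$ and we only need $y=q$. Hence $\chi$ is $r$-periodic outside $Q\Z$. Let $Q'$ be the least multiple of $Q$ that is a period of $\chi$ outside $Q\Z$. Then $Q'\mid r$.

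We claim that $Q'$ is closed. Shifts in $Q'\Z$ create no holes or stars outside $Q\Z$. So let $t\le N-Q'$ be a star of a pair that is reachable by such shifts. Then $t\in Q\Z$. If $t\notin Q'\Z$, then $t\le N-Q'-Q$, and some $u\in(0,Q')$ outside $Q\Z$ has $\chi(u+t)\ne\chi(u)$. This contradicts \eqref{E:chi}. The same argument applies to $D^*$, so the claim holds.

By maximality, $Q'=Q$. Thus $B$ and the joints of $D$ that are not $Q$-joints are $Q$-periodic. The diagrams $D$ and $E^*$ differ only in $\beta$-arcs. These are $Q$-joints, and both diagrams contain some of them. Lemma~\ref{L:fact} gives $D=S\circ_WT$ and $E^*=S'\circ_WT$. We have $T\ne T^*$ because $\alpha^\circ\ne0$. We have $S\ne S^*$ because a $\beta$-arc lies in exactly one of $D$ and $D^*$.\qed

\section{Proof of Theorem \ref{T:main}}\label{S:7}

It remains to find one factorization that serves the whole class.

\begin{lemma}\label{L:gcd}
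Suppose that a separated diagram $D$ has proper factorizations of types $(Q,e)$ and $(Q',e')$. Then $e=e'$, and $D$ has a proper factorization of type $(\gcd(Q,Q'),e)$.
\end{lemma}

\begin{proof}
Assume $Q\le Q'$, and put $Q_0=\gcd(Q,Q')$. A ribbon that differs from its rotation has an arc and at least three boxes. So $D$ has joints of both types, $e,e'\in\LL$, and $n\ge3Q'$.

Let $T$ be the inner factor of the first factorization, and choose $d$ with $T_d\ne T^*_d$. Let $f$ be the $Q$-periodic function that equals $T_d-T_d^*$ on $[0,Q)$. It agrees with $D_d-D^*_d$ on $[0,n+d]\setminus(e+Q\Z)$, and $f(d+e-x)=-f(x)$. If $x\in\supp f\cap[0,Q)$, then $x\ne e'$ by Lemma~\ref{L:sep}. The second factorization then gives $f(x+Q')=f(x)$, unless $x+Q'\equiv e\pmod Q$. By Lemma~\ref{L:sign}, $f$ is $Q_0$-periodic.

Since $f$ vanishes on $[0,d]$, every interval $(jQ_0,(j+1)Q_0)$ in $[0,n]$ contains an arc of $D$. No joint contains such an arc, so $e,e'<Q_0$. As $e\equiv n\equiv e'\pmod{Q_0}$, we get $e=e'$.

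After the $Q_0$-joints are deleted, each $D_\ell$ has both periods $Q$ and $Q'$ on $[0,n+\ell]$. This interval has more than $Q+Q'$ elements, so $Q_0$ is a period by the theorem of Fine and Wilf \cite{FW}. Lemma~\ref{L:fact} gives the factorization. It is proper, because $f\ne0$ and the $Q$-joints of $D$ and $D^*$ differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $D$ has no proper factorization, then $[D]=\{D,D^*\}$ by Theorem~\ref{T:struct}. Otherwise let $D=S\circ_WT$ be proper of type $(Q,e)$, with $Q$ least. By Lemma~\ref{L:gcd}, every proper factorization has type $(Q',e)$ with $Q\mid Q'$.

Let $E\sim D$. By Theorem~\ref{T:struct}, one of $E$ and $E^*$ differs from $D$ only in $Q$-joints. That diagram equals $S'\circ_WT$ for some ribbon $S'$, and $S'\sim S$ by Lemma~\ref{L:suff}. Its rotation is $S'^*\circ_WT^*$. Conversely, all these diagrams lie in $[D]$ by Lemma~\ref{L:suff}. They are distinct, so $|[D]|=2\,|[S]|$.

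Finally, by \cite[Section 4]{BTvW}, the class $[S]$ consists of the ribbons obtained by rotating some of the irreducible factors $S_i$. Its size is $2^j$, where $j$ is the number of $i$ with $S_i\ne S_i^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
In (1), the numbers in Definition~\ref{def:sep}(1) are negative. Those in Definition~\ref{def:sep}(2) exceed every $\ell_i$, because every row length does.

For (2), suppose that $k\ge3$ consecutive rows share at least one column. The number of shared columns is the sum of their $k-1$ overlaps minus the lengths of the $k-2$ middle rows. So each forbidden equality is an affine equation in the row lengths and overlaps, and it involves some row length nontrivially. For a given number of rows there are finitely many such equations.
\end{proof}

\section{A reduction to ribbons}\label{S:8}

Let $D$ be any connected diagram with $m\ge1$, and let $\ell$ be the least nonnegative number of the form $b_j-a_i$. Delete all pairs $(a_i,b_j)$ with $b_j-a_i=\ell$ from the lists $(a_0,\dots,a_m)$ and $(b_1,\dots,b_{m+1})$. For $\ell=0$ and straight shapes, this operation appears in the work of Clifford and Stanley \cite{CS}.

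\begin{proposition}\label{P:erase}
The remaining lists describe a connected diagram $D^\flat$ with $n$ diagonals. If $D\sim E$, then $D^\flat\sim E^\flat$.
\end{proposition}

\begin{proof}
Since $0<a_1\le b_1$ and $a_m\le b_m<n$, the ends $a_0=0$ and $b_{m+1}=n$ are not deleted. Connectedness means that
\[
\eta(x)=\#\{i:a_i\le x\}-\#\{j:b_j\le x\}
\]
is positive for $0\le x<n$. If $(a,b)$ is deleted, then no other $b_j$ lies in $[a,b)$ and no other $a_i$ lies in $(a,b]$. So $\eta=\eta(a-1)+1\ge2$ on $[a,b)$. The deletion lowers $\eta$ by $1$ on these disjoint intervals, and hence $D^\flat$ is connected.

Regard $h_0$ as an indeterminate, as in Lemma~\ref{L:four}. The entries $h_\ell$ of \eqref{E:JT} lie in distinct rows and columns. So the leading coefficient of $s_D$ as a polynomial in $h_\ell$ is $\pm s_{D^\flat}\neq0$. Also $h_\ell$ is the variable of least index that occurs in $s_D$. Thus $s_D$ determines $\ell$ and $\pm s_{D^\flat}$, and Schur positivity fixes the sign.
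\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rib}]
Iterate $D\mapsto D^\flat$, and stop at the last diagram with at least two rows. Its arcs $[a_i,a_i+\ell]$ are disjoint and have a common length $\ell$. Let $\rib(D)$ be the ribbon with $n-\ell$ boxes and arcs $[a_i,a_i]$. Its Jacobi--Trudi matrix is obtained from that of the last diagram by the substitution $h_{k+\ell}\mapsto h_k$.

Equivalent diagrams have the same number of rows. By Proposition~\ref{P:erase}, they stop at the same step, with equivalent diagrams and the same $\ell$.
\end{proof}

\section{Final remarks}\label{S:9}

We have determined the equivalence class of every separated diagram. Since $D\sim E$ if and only if the transposes are equivalent, this also determines the class of every diagram whose transpose is separated. For an arbitrary equivalence, Proposition~\ref{P:erase} lets us apply Theorem~\ref{T:main} to any separated member of the sequence $D,D^\flat,D^{\flat\flat},\dots$. The last member with at least two rows is always separated.

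Separation enters through Lemmas~\ref{L:sep} and \ref{L:four}, where it makes the weights $w_\ell$ independent of the variables $x_k$. Without it, terms of \eqref{E:paths} with different numbers of arcs can cancel. These are the cancellations that Jin and Li \cite{JL} control for a single block. They also give rise to further equivalences. For instance, the diagrams $122\boxdot3$ and $12\boxdot32$ of \cite{JL} are equivalent through a composition in which one copy of $W$ is attached vertically. A proof of Conjecture~\ref{conj} in full must recover such attachments, and that problem remains open.

\end{document}
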